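\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumptionA}{Assumption A}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Sinai's walk with cookies of arbitrary strength]{Recurrence and transience of Sinai's walk perturbed by cookies of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
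A recurrent random walk in random environment on $\Z$ is perturbed by cookies whose strength need not be 1. We prove two necessary and sufficient integral tests for recurrence, one for nonincreasing stacks of arbitrary strength and one for stacks with cookies of both signs. Neither test restricts the distribution of the number of cookies. For environments with finite variance and general rightward stacks we find a parameter whose critical value is 1.
\end{abstract}

\maketitle

\section{Introduction}

Bauernschubert \cite{B14} studied how many cookies of strength 1 are needed to make a recurrent random walk in random environment transient. Maximal strength is essential to her argument, because it turns the cookies into the immigrants of a branching process. In the present article we remove this restriction, and we obtain criteria that are necessary and sufficient.

We describe the walk and the results first, and then the branching process behind them.

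\subsection{Excited random walk in random environment}
Every site $x\in\Z$ carries a stack of $M_x$ cookies, each with a strength in $[0,1]$. On a visit to $x$ the walker eats the top cookie, whose strength is the probability that the next step goes to the right. Once the stack is empty, this probability is $p_x$.

Formally, let $\omega=(\omega(x,i))_{x\in\Z,i\geq1}$ be a random family of numbers in $[0,1]$. Under $P_\omega$, the nearest-neighbor walk $(S_n)_{n\geq0}$ starts at $0$ and satisfies
\[
 P_\omega[S_{n+1}=S_n+1\mid S_0,\dots,S_n]=\omega(S_n,\#\{j\leq n:S_j=S_n\}).
\]
We write $\PP$ and $\E$ for probability and expectation after averaging over $\omega$. The walk is called \emph{recurrent} if it a.s.\ visits every site infinitely often. We abbreviate
\[
 p:=p_0,\qquad M:=M_0,\qquad \rho:=(1-p)/p,\qquad \xi:=-\log\rho .
\]

\begin{assumptionA}
There are random variables $p_x\in(0,1)$ and $M_x\in\N_0$ with the following properties.
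\begin{itemize}
\item[A.1] $\omega(x,i)=p_x$ for all $i>M_x$.
\item[A.2] The triples $(p_x,M_x,\omega(x,\cdot))$, $x\in\Z$, are i.i.d.
\item[A.3] $\E[\xi]=0$ and $0<\sigma^2:=\E[\xi^2]<\infty$.
\item[A.4] $\PP[0<\omega(0,i)<1\text{ for all }i]>0$.
\end{itemize}
\end{assumptionA}

At a given site, $p$, $M$ and the strengths may depend on each other in any way. Condition A.4 holds if $\PP[M=0]>0$. Without cookies, $(S_n)$ is Sinai's walk, which is recurrent \cite{Sol}.

Our criteria involve a single stack. For $s\geq0$ and $v>0$ put
\begin{gather*}
 R(s):=\int_0^s\omega(0,\lceil y\rceil)\,dy,\qquad L(s):=s-R(s),\\
 N(v):=\min\{s:L(s)\geq v\},\qquad f(v):=R(N(v))=N(v)-v.
\end{gather*}
Thus $f(v)$ is the mean number of right steps that the stack has produced when its mean number of left steps reaches $v$. Without cookies $f(v)=v/\rho$, so the effect of the cookies is measured by
\[
 D(t):=\log\big(\rho f(e^t)\big)-t\in[-\infty,\infty).
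\]
By A.1, $D(t)\to0$ a.s.\ as $t\to\infty$. We call the stacks \emph{rightward} if a.s.\ $R(s)\geq ps$ for all $s$. This holds if $\omega(0,i)\geq p$ for all $i$, and it implies $D\geq0$.

The first theorem decides between recurrence and transience whenever the cookies do not get stronger towards the bottom of the stack.

\begin{theorem}\label{th:monotone}
Let Assumption A hold, with $\E[e^{a|\xi|}]<\infty$ for some $a>0$. Suppose that a.s.\ $\omega(0,1)\geq\omega(0,2)\geq\dots$, and that $\PP[\omega(0,1)>p]>0$. For large $t$ define $\kappa(t)>0$ and $m(t)$ by
\begin{equation}\label{eq:kappa}
 \E\big[e^{-\kappa(t)(\xi+D(t))}\big]=1,\qquad
 m(t):=\frac{\kappa(t)^2}{\E[1-e^{-\kappa(t)D(t)}]}.
\end{equation}
Fix any sufficiently large $t_0$, and let $\pi$ be the continuous solution of the linear Volterra equation
\begin{equation}\label{eq:pi}
 \pi(s)=1+\int_{t_0}^s m(t)\,\E[D(t)\wedge(s-t)]\,\pi(t)\,dt,\qquad s\geq t_0.
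\end{equation}
If $\int_{t_0}^\infty ds/\pi(s)=\infty$, the walk is recurrent. Otherwise $S_n\to+\infty$ a.s.
\end{theorem}

The factor $m(t)$ tends to $2/\sigma^2$. Nothing is assumed about the tail of $M$ or about how close the strengths are to 1, and strength 1 is allowed.

The second theorem admits cookies that push in both directions, even within one stack. Put
\[
 r(t):=\log\frac{1+R(e^t)}{1+L(e^t)},\qquad
 o_n:=\max_{s,t\in[n,n+1]}|r(s)-r(t)|,\qquad \Lambda:=1+\sum_{n\geq0}o_n .
\]

\begin{theorem}\label{th:signs}
Let Assumption A hold, with $\E[e^{a\Lambda}]<\infty$ for some $a>0$. For large $t$ let $\lambda(t)$ be the nonzero solution of $\E[e^{-\lambda r(t)}]=1$, with $\lambda(t):=0$ if $\E[r(t)]=0$. For large $t_0$ set
\[
 I_\pm:=\int_{t_0}^\infty\exp\Big(\mp\int_{t_0}^t\lambda(s)\,ds\Big)dt .
\]
If $I_+<\infty$, then $S_n\to+\infty$ a.s. If $I_-<\infty$, then $S_n\to-\infty$ a.s. If $I_+=I_-=\infty$, the walk is recurrent.
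\end{theorem}

For instance, suppose that all cookies of a stack have the same random strength $q$, and that $p$ and $q$ are bounded away from 0 and 1. Then $\Lambda$ is bounded, whatever the law of $M$.

The third theorem needs only the finite variance in A.3 and no regularity of the stack. With $D_+:=D\vee0$ and $0<A\leq\infty$, define
\begin{gather*}
 \delta_A(t):=\frac{2t^2}{\sigma^2}\,\E\Big[\log\Big(1+\Big(\frac{D_+(t)}t\wedge A\Big)\Big)\Big],\\
 \delta^*:=\limsup_{t\to\infty}\delta_\infty(t),\qquad
 \delta_*:=\sup_{A<\infty}\liminf_{t\to\infty}\delta_A(t).
\end{gather*}

\begin{theorem}\label{th:delta}
Let Assumption A hold and let the stacks be rightward.
\begin{itemize}
\item[(i)] If $\delta^*<1$, the walk is recurrent.
\item[(ii)] If $\delta_*>1$, then $S_n\to+\infty$ a.s.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:one}
Let Assumption A hold.
\begin{itemize}
\item[(i)] If $\limsup_{t\to\infty}t^2\,\PP[\log M>t]<\sigma^2$, the walk is recurrent, whatever the strengths and signs of the cookies.
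\item[(ii)] If all cookies have strength 1 and $\liminf_{t\to\infty}t^2\,\PP[\log M>t]>\sigma^2$, then $S_n\to+\infty$ a.s.
\end{itemize}
\end{corollary}

\begin{remark}
We do not obtain one exact test for all stacks. In fact, the tests of Theorems \ref{th:monotone} and \ref{th:signs} are false without the monotonicity, respectively the condition on $\Lambda$, even for uniformly elliptic rightward stacks; see Example \ref{ex:counter}. Without exponential moments, the case $\delta_*\leq1\leq\delta^*$ is not decided here.
\end{remark}

The closest earlier result is the following one, which is contained in Corollary \ref{cor:one}.

\begin{theorem}[{\cite[Theorem 1.1]{B14}}]
Let Assumption A hold, with all cookies of strength 1, $\PP[M=0]>0$ and $\E[|\xi|^\beta]<\infty$ for all $0<\beta<6$. The walk is recurrent if $\E[(\log_+M)^{2+\eps}]<\infty$ for some $\eps>0$. It tends to $+\infty$ a.s.\ if $\liminf_{t\to\infty} t^\alpha\PP[\log M>t]>0$ for some $0<\alpha<2$.
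\end{theorem}

The critical exponent 2 is a feature of maximal strength. It drops to 1 for cookies of a fixed strength in $(1/2,1)$, and every value in between occurs; see Examples \ref{ex:identical} and \ref{ex:between}.

Cookies of strength 1 in a transient environment were treated in \cite{B13} and \cite{Z18}. Irons and Jordan \cite{IJ} proved null recurrence for the branching process of \cite{B14}. For the related random difference equation, Alsmeyer and Iksanov \cite{AI} placed the transition at tails of order $t^{-2}$ when the variance is finite. (By our computation, Corollary 1.4 of the arXiv version of \cite{AI} would give the constant $\sigma^2/2$ where we find $\sigma^2$. We do not use that result.)

Excited random walks were introduced in \cite{BW}. For $p_x\equiv1/2$, recurrence criteria for cookies of general strength are known in terms of the expected total drift of a stack \cite{Z05,KZ}; see \cite{KP,Let} for infinite stacks. These criteria do not apply when $\sigma^2>0$.

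\subsection{Branching process in random environment with cookies}
As in \cite{KKS,KZ,ABO,B14}, we study the walk through its numbers of edge crossings. Given $\omega$, attach to each pair $(x,i)$ an independent trial with success probability $\omega(x,i)$. The walk leaves $x$ to the right on its $i$-th visit exactly if this trial is a success.

\begin{definition}
For $v\in\N$ let $F_x(v)$ be the number of successes at $x$ before the $v$-th failure, and let $F_x(0):=0$. The \emph{branching process} $V$ is the Markov chain $V_k:=F_k(V_{k-1})$, $k\geq1$. It \emph{survives} if $\PP[V_k>0\text{ for all }k]>0$ for some initial value $V_0\in\N$. Otherwise it \emph{dies out}.
\end{definition}

By A.4, the absorbing state 0 can be reached in one step from every state. Hence a.s.\ $V$ is either absorbed or tends to infinity. When the strengths are less than 1, the contribution of the cookies depends on the size of the population. In particular, $V$ is no longer a sum of conditionally independent families of immigrants.

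\begin{theorem}\label{th:V}
Let Assumption A hold.
\begin{itemize}
\item[(i)] If $\delta^*<1$, then $V$ dies out.
\item[(ii)] If the stacks are rightward and $\delta_*>1$, then $V$ survives.
\item[(iii)] In the setting of Theorem \ref{th:signs}, $V$ survives if and only if $I_+<\infty$.
\item[(iv)] In the setting of Theorem \ref{th:monotone}, $V$ survives if and only if $\int_{t_0}^\infty ds/\pi(s)<\infty$.
\end{itemize}
\end{theorem}

We treat $\log V$ by test functions, in the tradition of Lamperti \cite{Lam}. Two devices are adapted from Denisov, Korshunov and Wachtel \cite{DKW1,DKW2}: integrating a local Cram\'er root, and perturbing an almost harmonic function into a superharmonic and a subharmonic one. Most of the work goes into part (iv). There the jumps of $\log V$ can be as large as $\log V$ itself, and the almost harmonic function has to solve a nonlocal equation.

Theorem \ref{th:V} is proved in Section \ref{sec:BP}. Section \ref{sec:ERW} carries it over to the walk and ends with three examples.

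\section{Branching process in a random environment with cookies}\label{sec:BP}

The letters $c,C$ denote positive finite constants that do not depend on $t$ and may change from line to line. Integrals are oriented, so that $\int_x^y=-\int_y^x$. We set
\[
 g(t):=\log f(e^t)=t+\xi+D(t),\qquad \bar g(t):=g(t)\vee\tfrac{2t}3,\qquad \hat\xi:=\xi\vee(-\tfrac t3).
\]
The first lemma lets us replace the step $\log v\mapsto\log F_0(v)$ by the map $g$, which depends on the environment only.

\begin{lemma}\label{lem:test}
Let $H:[-\infty,\infty)\to[0,\infty)$ be nondecreasing, Lipschitz on $\R$ and zero on $[-\infty,0]$.
\begin{itemize}
\item[(a)] If $H$ is unbounded and $\E[H(\bar g(t))]\leq H(t)-e^{-t/10}$ for all large $t$, then $V$ dies out.
\item[(b)] If $H$ is bounded and $\E[H(g(t));\,g(t)\geq2t/3]\geq H(t)+e^{-t/10}$ for all large $t$, then $V$ survives.
\end{itemize}
\end{lemma}

\begin{proof}
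Let $v=e^t$ be a large integer and let $\tau:=F_0(v)+v$ be the index of the $v$-th failure at 0. Given $\omega$, the number of failures in the first $n$ trials minus $L(n)$ is a martingale, with predictable quadratic variation at most $L(n)$. Also $E_\omega[\tau]<\infty$ by A.1. Optional stopping gives $E_\omega[L(\tau)]=v$ and $E_\omega[(L(\tau)-v)^2]\leq v$.

By Chebyshev's inequality and a quantile coupling given $\omega$, an enlarged probability space carries a variable $Z$, independent of $\omega$, with $\PP[Z>z]=4z^{-2}$ for $z\geq2$ and $|L(\tau)-v|<\sqrt v\,Z$. Put $v_\pm:=v\pm\sqrt v\,Z$ and $t_\pm:=\log v_\pm$, where $v_-$ is used only when it is positive. Then $N(v_-)\leq\tau\leq N(v_+)$, that is,
\[
 f(v_-)-\sqrt v\,Z\leq F_0(v)\leq f(v_+)+\sqrt v\,Z .
\]

(a) We have $\log F_0(v)\leq\bar g(t_+)+v^{-1/6}Z$ and $0\leq t_+-t\leq v^{-1/2}Z$. Conditioning on $Z$ and using $\E[Z]<\infty$, we get
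\[
 \E[H(\log F_0(v))]\leq H(t)-(1+o(1))v^{-1/10}+Cv^{-1/6}\leq H(t).
\]
So $H(\log V_k)$ is a nonnegative supermartingale as long as $V$ stays outside a finite set. Since $H$ is unbounded, $V$ a.s.\ does not tend to infinity.

(b) The event $\{Z>v^{1/7}\}$ has probability $4v^{-2/7}$. Off this event $0\leq t-t_-\leq2v^{-1/2}Z$, and $g(t_-)\geq2t_-/3$ implies $\log F_0(v)\geq g(t_-)-4v^{-1/6}Z$. Hence
\[
 \E[H(\log F_0(v))]\geq H(t)+(1+o(1))v^{-1/10}-Cv^{-1/6}\geq H(t)
\]
for all $v$ greater than some $v_0$. The hypothesis implies that $H$ does not attain its supremum, so we can choose $V_0$ with $H(\log V_0)>H(\log v_0)$. By optional stopping, $V$ then avoids $[0,v_0]$ with positive probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:V} (i) and (ii)]
Let $\psi$ be a $C^2$ function on $[-1/3,\infty)$ with $\psi(0)=0$, $\psi'(0)=1$ and $\psi''$ bounded. Then $t^2|\psi(\hat\xi/t)-\xi/t|\leq C\xi^2$, and dominated convergence yields
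\begin{equation}\label{eq:taylor}
 t^2\,\E[\psi(\hat\xi/t)]\to\psi''(0)\sigma^2/2 .
\end{equation}
Let $0<\eps<1/3$, and note that $\PP[|\xi|>\eps t]=o(t^{-2})$.

(i) Since $\bar g(t)\leq t+\hat\xi+D_+(t)$,
\[
 \log\frac{\bar g(t)}t\leq\log\Big(1+\frac{\hat\xi}t\Big)+\frac1{1-\eps}\log\Big(1+\frac{D_+(t)}t\Big)+\one_{\{\xi<-\eps t\}}\log\frac32 .
\]
By \eqref{eq:taylor}, the expectation of the right-hand side is at most
\[
 \frac{\sigma^2}{2t^2}\Big(\frac{\delta^*}{1-\eps}-1+o(1)\Big).
\]
For small $\eps$, Lemma \ref{lem:test}(a) therefore applies with $H=\log_+$.

(ii) The numbers $e^{2j}\PP[|\xi|>e^j/3]$, $j\geq0$, are summable by A.3. Choose summable $\beta_j>0$ such that these numbers are $o(\beta_j)$, and put
\[
 w(x):=\sum_{j\geq0}\beta_je^{-\eps|x-j|},\qquad H(t):=\int_0^{\log(t\vee1)}w(x)\,dx .
\]
Then $H$ is bounded and Lipschitz, $w(\log t)\geq ct^{-\eps}$, and
\begin{equation}\label{eq:kill}
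 \PP[\xi<-t/3]=o\big(w(\log t)t^{-2}\big).
\end{equation}
Because $\log w$ is $\eps$-Lipschitz, we have for $t\geq2$ and $z\geq-1/3$
\[
 H(t+tz)-H(t)\geq w(\log t)\psi(z),\qquad \psi(z):=\frac{1-(1+z)^{-\eps}}\eps .
\]
The difference $\psi((\hat\xi+D(t))/t)-\psi(\hat\xi/t)$ is nonnegative. On $\{|\xi|\leq\eps t\}$ it is at least $(1+\eps)^{-1-\eps}(1+A)^{-\eps}\log(1+((D(t)/t)\wedge A))$. With \eqref{eq:taylor} this gives, for $A<\infty$,
\[
 \frac{2t^2}{\sigma^2}\,\E\Big[\psi\Big(\frac{\hat\xi+D(t)}t\Big)\Big]\geq\frac{\delta_A(t)}{(1+\eps)^{1+\eps}(1+A)^{\eps}}-1-\eps-o(1).
\]
Choosing first $A$ large and then $\eps$ small, we obtain for large $t$
\[
 \E[H(t+\hat\xi+D(t))]\geq H(t)+c\,w(\log t)t^{-2}.
\]
On $\{\xi\geq-t/3\}$ we have $t+\hat\xi+D(t)=g(t)\geq2t/3$. In view of \eqref{eq:kill}, Lemma \ref{lem:test}(b) applies.
\end{proof}

For the exact tests we use almost harmonic functions. A function $\Delta\geq0$ is called \emph{summable} if $\sum_{n\geq n_0}\sup_{[n,n+1]}\Delta<\infty$ for some $n_0$.

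\begin{lemma}\label{lem:almost}
Let $u(t)=\exp(-\int_{t_0}^t\theta)$, where $\theta$ is continuous and $\theta(t)\to0$. Suppose that for large $t$
\[
 \PP[g(t)<2t/3]\leq Ce^{-ct},\qquad
 \Big|\E\Big[\int_t^{\bar g(t)}u(s)\,ds\Big]\Big|\leq\Delta(t)u(t),
\]
with $\Delta$ summable. Then $V$ survives if and only if $\int_{t_0}^\infty u<\infty$.
\end{lemma}

\begin{proof}
Put $\Delta_n:=n^{-2}+\sup_{[n,n+1]}\Delta$. Since $g(t)-t\to\xi$ a.s., there is $b\in(0,1)$ with $\PP[g(t)\geq t+b]\geq b$ for large $t$. Define
\[
 \psi(t):=\frac{12}{b^3}\int_t^\infty(\Delta_{\lfloor s\rfloor}+\Delta_{\lfloor s\rfloor-1})\,ds,\qquad
 H_\pm(t):=\int_{t_1}^{t\vee t_1}(1\pm\psi)u ,
\]
where $t_1\geq t_0\vee0$ is so large that $\psi(t_1)\leq1/2$. For large $t\in[n,n+1)$,
\[
 \E[H_\pm(\bar g(t))]-H_\pm(t)=(1\pm\psi(t))\,\E\Big[\int_t^{\bar g(t)}u\Big]
 \mp\E\Big[\int_t^{\bar g(t)}(\psi(t)-\psi(s))u(s)\,ds\Big].
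\]
The last integral is nonnegative on either side of $t$, because $\psi$ decreases. For $s\in[t,t+b]$ we have $u(s)\geq u(t)/2$ and $\psi(t)-\psi(s)\geq12b^{-3}\Delta_n(s-t)$. So the last expectation is at least $3\Delta_nu(t)$, and
\begin{equation}\label{eq:pm}
 \pm\big(\E[H_\pm(\bar g(t))]-H_\pm(t)\big)\leq-\Delta_nu(t),\qquad\text{where }\Delta_nu(t)=e^{o(t)} .
\end{equation}

If $\int u<\infty$, then $u$ is bounded, since $\log u$ is Lipschitz. Thus $H_-$ satisfies the conditions of Lemma \ref{lem:test}(b).

If $\int u=\infty$, put $\chi(t):=1/\max_{[t_0,t]}u$ and $H(t):=\int_{t_1}^{t\vee t_1}\chi(1+\psi)u$. This function is Lipschitz. It is also unbounded. This is clear if $u$ is bounded; otherwise $\chi u=1$ at arbitrarily large points, and $\log(\chi u)$ is Lipschitz. As $\chi$ is nonincreasing, $H(y)-H(t)\leq\chi(t)(H_+(y)-H_+(t))$ for all $y$. By \eqref{eq:pm} and $\chi(t)=e^{o(t)}$, Lemma \ref{lem:test}(a) applies to $H$.
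\end{proof}

\begin{proof}[Proof of Theorem \ref{th:V} (iii)]
We have $|r(t)|\leq\Lambda$ for $t\geq0$, and $r(t)\to\xi$ a.s. For $|z|\leq a/4$ let
\[
 \Phi_t(z):=\E\Big[\int_0^{r(t)}e^{-zy}\,dy\Big],\qquad\text{so that}\qquad z\Phi_t(z)=1-\E[e^{-zr(t)}].
\]
Then $\Phi_t(0)=\E[r(t)]\to0$, and $-C\leq\Phi_t'\leq-c$ for large $t$. So $\Phi_t$ has a unique zero, which is continuous in $t$ and tends to 0. By convexity of $z\mapsto\E[e^{-zr(t)}]$, the number $\lambda(t)$ is well defined and equals this zero. For large $n$, the oscillation of $\lambda$ on $[n,n+1]$ is at most $\ell_n:=C\,\E[e^{a\Lambda/4}o_n]$, and $\sum_n\ell_n<\infty$.

We apply Lemma \ref{lem:almost} with $\theta=\lambda$. Let $t\in[n,n+1]$ be so large that $|\lambda|\leq a/4$ on $[2t/3,\infty)$. Since $\Phi_t(\lambda(t))=0$, we have to bound the expectation of
\[
 X:=\int_0^{\bar g(t)-t}\frac{u(t+y)}{u(t)}\,dy-\int_0^{r(t)}e^{-\lambda(t)y}\,dy .
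\]
With $t':=\log N(e^t)=\log(e^t+f(e^t))$, the definition of $r$ gives
\[
 1+f(e^t)=(1+e^t)e^{r(t')}.
\]
In particular $g(t)\leq t+\Lambda+1$ and $t\leq t'\leq t+\Lambda+2$.

On $\{\Lambda>t/4\}$ we have $|\bar g(t)-t|\leq2\Lambda$, and so $|X|\leq3\Lambda e^{a\Lambda/2}$. This event contributes $O(e^{-ct})$. On its complement $g(t)=t+r(t')+O(e^{-t/2})\geq2t/3$, which proves the first condition of the lemma. Comparing first the upper limits and then the integrands, we find on the complement
\[
 |X|\leq Ce^{a\Lambda/4}\Big(e^{-t/2}+\sum_{n\leq j\leq n+\Lambda+3}o_j+\Lambda^2\sum_{j\geq0:\,|j-n|\leq\Lambda+1}\ell_j\Big).
\]
The sum of these bounds over $n$ is at most $C\Lambda^3e^{a\Lambda/4}$, which is integrable. Hence $|\E[X]|$ is a summable function of $t$.
\end{proof}

For the rest of this section we work under the assumptions of Theorem \ref{th:monotone}. The function $f$ is then increasing and concave on $(0,\infty)$, with $f(0+)\geq0$. Thus $f(v)/v$ is nonincreasing, and
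\begin{equation}\label{eq:Dmono}
 0\leq D(s)-D(t)\leq t-s\qquad\text{for }s\leq t .
\end{equation}
Moreover $D(t)\geq0$, with strict inequality on $\{\omega(0,1)>p\}$.

\begin{lemma}\label{lem:kappa}
For large $t$, the first equation in \eqref{eq:kappa} has a unique positive solution $\kappa(t)$. It is continuous, nonincreasing and tends to 0. Furthermore,
\begin{equation}\label{eq:m}
 \frac1{m(t)}=\frac{\sigma^2}2+O\big(\kappa(t)^{1/2}\big),\qquad \E\big[D(t)\wedge\kappa(t)^{-1}\big]\leq C\kappa(t).
\end{equation}
\end{lemma}

\begin{proof}
The quantity $\E[\int_0^{\xi+D(t)}e^{-zy}dy]$ is continuous in $(t,z)$, strictly decreasing in $z\in(0,a]$ and nonincreasing in $t$. It tends to $\E[D(t)]\in(0,\infty]$ as $z\downarrow0$, and to $(1-\E[e^{-z\xi}])/z<0$ as $t\to\infty$. This gives a solution with the stated properties. Convexity excludes any other positive solution.

Write $\kappa=\kappa(t)$, $X:=1-e^{-\kappa D(t)}\in[0,1]$ and $x:=\E[X]$. By \eqref{eq:kappa},
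\[
 \E[e^{-\kappa\xi}X]=\E[e^{-\kappa\xi}]-1=\sigma^2\kappa^2/2+O(\kappa^3).
\]
H\"older's inequality shows that the left-hand side is $x+O(\kappa x^{3/4})$. By Young's inequality this error is at most $x/2+C\kappa^4$, so $x\leq C\kappa^2$. Hence $x=\sigma^2\kappa^2/2+O(\kappa^{5/2})$. Since $1\wedge\kappa D(t)\leq2X$, both claims in \eqref{eq:m} follow.
\end{proof}

Fix any $t_0>0$ such that Lemma \ref{lem:kappa} applies on $[t_0,\infty)$, with $\kappa\leq1$ and $\sigma^2/4\leq1/m\leq\sigma^2$ there. Put
\[
 K(t,y):=\PP[t+D(t)>y].
\]
By \eqref{eq:Dmono}, $K$ is nondecreasing in $t$.

\begin{lemma}\label{lem:u}
There is a $C^1$ function $u:[t_0,\infty)\to(0,1]$ with $u(t_0)=1$ and
\begin{equation}\label{eq:u}
 -u'(t)=m(t)\int_t^\infty K(t,y)u(y)\,dy=m(t)\,\E\Big[\int_t^{t+D(t)}u\Big].
\end{equation}
The function $\theta:=-u'/u$ satisfies $0\leq\theta\leq C\kappa$. Moreover, $\int_{t_0}^\infty u<\infty$ if and only if $\int_{t_0}^\infty1/\pi<\infty$.
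\end{lemma}

\begin{proof}
For $T>t_0$ solve by iteration the Volterra equation
\[
 u_T(t)=1+\int_t^Tm(s)\int_s^TK(s,y)u_T(y)\,dy\,ds,\qquad t_0\leq t\leq T.
\]
Renormalize so that $u_T(t_0)=1$, and put $u_T:=0$ on $(T,\infty)$. Then $u_T$ is nonincreasing and solves \eqref{eq:u} on $[t_0,T)$. For $t\leq s\leq t+\ell<T$, monotonicity of $K$ gives $\int_{t+\ell}^\infty K(t,y)u_T(y)dy\leq-Cu_T'(s)$. Averaging over $s$ yields
\begin{equation}\label{eq:tail}
 \int_{t+\ell}^\infty K(t,y)u_T(y)\,dy\leq Cu_T(t)/\ell ,
\end{equation}
which is trivial for $t+\ell\geq T$. Therefore $-u_T'(t)\leq Cu_T(t)(\E[D(t)\wedge\ell]+1/\ell)$. Taking $\ell=1/\kappa(t)$ and using \eqref{eq:m}, we get $-u_T'\leq C\kappa u_T$ on $[t_0,T)$.

Along a sequence $T\to\infty$, the functions $u_T$ thus converge locally uniformly to a positive function $u$. By \eqref{eq:tail} we may pass to the limit in the integrated form of \eqref{eq:u}. The right-hand side of \eqref{eq:u} is continuous by \eqref{eq:Dmono}, so $u$ is $C^1$, and $\theta\leq C\kappa$.

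Equation \eqref{eq:pi} says that $\pi(t_0)=1$ and $\pi'(y)=\int_{t_0}^ym(t)K(t,y)\pi(t)dt$ a.e. In particular $\pi$ is nondecreasing. Integrating $(u\pi)'$ and applying Fubini's theorem gives
\[
 1-u(s)\pi(s)=\int_{t_0}^sm(t)\pi(t)\int_s^\infty K(t,y)u(y)\,dy\,dt .
\]
Since $K(t,y)\leq K(s,y)$, the right-hand side lies between $0$ and $C(s-t_0)\pi(s)|u'(s)|$. Hence
\[
 u(s)\leq\frac1{\pi(s)}\leq u(s)+C(s-t_0)|u'(s)| .
\]
Finally, $\int_{t_0}^\infty(s-t_0)|u'(s)|ds\leq\int_{t_0}^\infty u$ by partial integration.
\end{proof}

It remains to show that $u$ satisfies the hypothesis of Lemma \ref{lem:almost}. The bound $\theta\leq C\kappa$ is not enough for this, because $\kappa$ may decay arbitrarily slowly. We need to compare $u$ with an exponential, with an error controlled by the variation of $\kappa$. Let $\mu$ be the finite measure on $[t_0,\infty)$ with $\mu[t,\infty)=\kappa(t)$, and set
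\[
 B(t):=\int_t^\infty\exp\Big(-\frac14\int_t^x\kappa\Big)\mu(dx)\in(0,\kappa(t)],\qquad
 \varphi_t(y):=\frac{u(t+y)}{u(t)}-e^{-\kappa(t)y}.
\]

\begin{lemma}\label{lem:stable}
For all $t\geq t_0$ and $y\geq0$,
\[
 |\varphi_t(y)|\leq CB(t)/\kappa(t)\qquad\text{and}\qquad|\varphi_t'(y)|\leq CB(t).
\]
In particular $|\theta(t)-\kappa(t)|=|\varphi_t'(0)|\leq CB(t)$.
\end{lemma}

\begin{proof}
Put $k:=\kappa(t)$, $b:=B(t)/k\in(0,1]$ and $T:=4\log(1/b)$. For $s,y\geq0$ let $t(s):=t+s/k$ and
\[
 U(s):=e^s\frac{u(t(s))}{u(t)},\qquad \gamma(s,y):=\frac{m(t(s))}{k^2}\,\PP[kD(t(s))>y]\,e^{-y}.
\]
Then $U(0)=1$, and \eqref{eq:u} becomes
\begin{equation}\label{eq:U}
 U'(s)=U(s)-\int_0^\infty\gamma(s,y)U(s+y)\,dy .
\end{equation}
Write $k_s:=\kappa(t(s))/k\leq1$. By concavity of $x\mapsto1-e^{-x}$,
\[
 \int_0^\infty\gamma(s,y)\,dy=k_s^2\,\frac{\E[1-e^{-kD(t(s))}]}{\E[1-e^{-k_skD(t(s))}]}\in[k_s^2,k_s].
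\]
As $e^y\gamma(s,y)$ is nonincreasing in $y$, it follows that $\int_z^\infty\gamma(s,y)dy\leq e^{-z}$. The definition of $B$ gives $1-k_s\leq be^{s/4}=e^{-(T-s)/4}$. Consequently
\begin{equation}\label{eq:mass}
 0\leq1-\int_0^{s_1-s}\gamma(s,y)\,dy\leq3e^{-(s_1-s)/4}\qquad\text{for }0\leq s\leq s_1\leq T .
\end{equation}

We first show that $U\leq e^{12}$ on $[0,T]$. Fix $s_1\leq T$ and let
\[
 W(s):=U(s_1)\exp\Big(-\int_s^{s_1}3e^{-(s_1-x)/4}dx\Big),\qquad 0\leq s\leq s_1.
\]
This function increases, so \eqref{eq:mass} gives $W'(s)\geq W(s)-\int_0^{s_1-s}\gamma(s,y)W(s+y)dy$. By \eqref{eq:U}, $U$ satisfies the opposite inequality. The difference $d:=W-U$ vanishes at $s_1$, and integrating $(e^{-s}d(s))'$ gives $d(s)\leq\int_s^{s_1}\max_{[x,s_1]}d_+\,dx$. By Gronwall's lemma, $d\leq0$. Thus $1=U(0)\geq W(0)\geq e^{-12}U(s_1)$, as claimed.

Next let $s\leq T$. By monotonicity of $K$, \eqref{eq:u} and $\theta\leq C\kappa$,
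\[
 \int_{T-s}^\infty\gamma(s,y)U(s+y)\,dy\leq Ce^s\frac{|u'(t(T))|}{k\,u(t)}\leq Ce^{s-T}U(T)\leq Cbe^{s/4}.
\]
In the remaining part of \eqref{eq:U} write $U(s+y)=U(s)+\int_s^{s+y}U'$, and use \eqref{eq:mass} with $s_1=T$. We obtain
\[
 \Big|U'(s)+\int_s^T\Gamma(s,x)U'(x)\,dx\Big|\leq Cbe^{s/4},\qquad
 \Gamma(s,x):=\int_{x-s}^{T-s}\gamma(s,y)\,dy\in[0,e^{s-x}].
\]
Let $X:=\max_{[0,T]}e^{-s/4}|U'(s)|$ and $z(s):=\int_s^Te^{s-x}U'(x)dx$. Because $|\Gamma(s,x)-\frac12e^{s-x}|\leq\frac12e^{s-x}$,
\[
 |U'(s)+\tfrac12z(s)|\leq Ye^{s/4},\qquad\text{where } Y:=Cb+\tfrac23X .
\]
From $z'=\frac32z-(U'+\frac12z)$ and $z(T)=0$ we get $|z(s)|\leq\frac45Ye^{s/4}$. Hence $X\leq\frac75Y\leq Cb+\frac{14}{15}X$, and so $X\leq Cb$.

It follows that $\varphi_t(s/k)=e^{-s}(U(s)-1)$ and its derivative in $s$ are $O(b)$ on $[0,T]$. For $s\geq T$, the functions $u(t(s))/u(t)$ and $e^{-s}$ and their derivatives in $s$ are $O(e^{-T})=O(b)$, because $u$ is nonincreasing and $\theta\leq C\kappa$.
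\end{proof}

\begin{proof}[Proof of Theorem \ref{th:V} (iv)]
Since $D\geq0$, we have $\PP[g(t)<2t/3]\leq\PP[\xi<-t/3]\leq Ce^{-ct}$. Let $\eps:=(a\wedge1)/100$ and
\[
 \nu(t):=\int e^{-\eps|x-t|}\mu(dx),\qquad \Delta(t):=\kappa(t)^{1/2}B(t)+\nu(t).
\]
The function $\nu$ is integrable. By Fubini's theorem and the monotonicity of $\kappa$,
\begin{align*}
 \int_{t_0}^\infty\kappa^{1/2}B\,dt
 &\leq\int\kappa(x)^{-1/2}\int_{t_0}^x\kappa(t)\exp\Big(-\frac14\int_t^x\kappa\Big)dt\,\mu(dx)\\
 &\leq4\int\kappa^{-1/2}\,d\mu=8\kappa(t_0)^{1/2}.
\end{align*}
Also $\Delta(t)\leq C\Delta(s)$ for $s\leq t\leq s+2$. Hence $\Delta$ is summable. By Lemmas \ref{lem:almost} and \ref{lem:u}, it suffices to show that $\E[\int_t^{\bar g(t)}u]=O(\Delta(t)+e^{-ct})\,u(t)$.

We have $g(t)\leq\bar g(t)\leq t+\hat\xi+D(t)$, $u\leq1$ and $u(t)=e^{o(t)}$. So replacing $\bar g(t)$ by $t+\hat\xi+D(t)$ costs $O(e^{-ct})u(t)$. By \eqref{eq:kappa}, $\E[\int_0^{\hat\xi+D(t)}e^{-\kappa(t)y}dy]=O(e^{-ct})$. It therefore remains to prove that
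\begin{equation}\label{eq:goal}
 \E\Big[\int_0^{\hat\xi+D(t)}\varphi_t(y)\,dy\Big]=O(\Delta(t)+e^{-ct}).
\end{equation}

Fix $t$ so large that $\kappa,\theta\leq\eps$ on $[2t/3,\infty)$. We drop the argument $t$ from $B,\nu,\Delta,\varphi$, and put $k:=\kappa(t)$ and $\beta:=B+\nu$. Since $\nu\leq1$ and $B\nu^{1/2}\leq B^2+\nu\leq kB+\nu$,
\begin{equation}\label{eq:beta}
 \beta(k+\nu)\leq\beta(k^{1/2}+\nu^{1/2})\leq C\Delta .
\end{equation}
Let $y\geq-t/3$ and $s:=t+y$. We write $O_y(Y)$ for a quantity bounded in absolute value by $Ce^{j\eps|y|}Y$, where $j$ is an absolute constant; $j\leq10$ suffices throughout. For example, $\kappa(s)-k=O_y(\nu)$.

\emph{Step 1: bounds on $\varphi$.} We claim that for all $d\geq0$
\begin{equation}\label{eq:phi}
 \varphi(y),\ \varphi'(y)=O_y(\beta),\qquad\varphi(y+d)-\varphi(y)=O_y\big(\beta\,(d\wedge k^{-1})\big).
\end{equation}
For $y\geq0$ this follows from Lemma \ref{lem:stable} and $\varphi(0)=0$. For $y<0$ the lemma gives $|\theta(s)-\kappa(s)|\leq CB(s)\leq C(B+\kappa(s)-k)$. Hence
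\[
 \varphi'(y)+k\varphi(y)=(k-\theta(s))\,u(s)/u(t)=O_y(\beta).
\]
Integrating this equation from $0$ proves the first two bounds. The third follows from the bounds on $\varphi'$ if $d\leq1/k$, and from those on $\varphi$ if $d>1/k$; for positive arguments we use the uniform bounds of Lemma \ref{lem:stable}.

\emph{Step 2: the equation for $\varphi$.} Set
\[
 I(y):=\E\Big[\int_0^{D(s)}\varphi(y+z)\,dz\Big],\qquad G(x):=\E\Big[\int_0^{D(s)}e^{-xz}dz\Big]-\frac x{m(s)} .
\]
Equation \eqref{eq:u} at the point $s$ reads
\[
 \varphi'(y)/m(s)+I(y)=-e^{-ky}G(k).
\]
The definition of $m$ gives $G(\kappa(s))=0$. For $x\geq\kappa(s\vee t)$, we have by \eqref{eq:m} and $D(s)\leq D(s\vee t)+|y|$
\[
 |G'(x)|\leq C+\E[D(s)^2\wedge x^{-2}]\leq C(1+y^2).
\]
So $e^{-ky}G(k)=O_y(\nu)$. Moreover $1/m(s)-\sigma^2/2=O_y(k^{1/2}+\nu^{1/2})$ by \eqref{eq:m}. With \eqref{eq:beta} and \eqref{eq:phi} we conclude that
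\[
 \tfrac12\sigma^2\varphi'(y)+I(y)=O_y(\Delta).
\]

\emph{Step 3: $I$ is almost constant.} We have
\[
 I(y)-I(0)=\E\Big[\int_0^y\big(\varphi(z+D(t))-\varphi(z)\big)dz\Big]+\E\Big[\int_{D(t)}^{D(s)}\varphi(y+z)\,dz\Big].
\]
The first term is $O_y(\beta k)$ by \eqref{eq:phi} and \eqref{eq:m}. In the second term, \eqref{eq:Dmono} shows that the interval of integration has length at most $|y|\wedge D(s\wedge t)$ and lies in $[0,D(t)+|y|]$. On this interval the integrand is $O_y(\beta+\beta(D(t)\wedge k^{-1}))$. By \eqref{eq:m}, the second term is therefore $O_y(\beta\kappa(s\wedge t)+\beta k)=O_y(\beta(k+\nu))$. Together with \eqref{eq:beta} and Step 2 this gives
\begin{equation}\label{eq:flat}
 \tfrac12\sigma^2\varphi'(y)=-I(0)+O_y(\Delta).
\end{equation}

\emph{Step 4: cancellation.} As $\varphi(0)=0$, the left-hand side of \eqref{eq:goal} equals
\[
 I(0)+\E\Big[\int_0^{\hat\xi}(\hat\xi-y)\varphi'(y)\,dy\Big]+\E\Big[\int_0^{\hat\xi}\big(\varphi(y+D(t))-\varphi(y)\big)dy\Big].
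\]
By \eqref{eq:flat}, the first two terms add up to $I(0)(1-\E[\hat\xi^2]/\sigma^2)+O(\Delta)$. This is $O(\Delta+e^{-ct})$, because $I(0)=-\varphi'(0)/m(t)$ is bounded. By \eqref{eq:phi}, H\"older's inequality and \eqref{eq:m}, the absolute value of the third term is at most
\[
 \frac{C\beta}k\,\E\big[e^{11\eps|\xi|}(1\wedge kD(t))\big]\leq\frac{C\beta}k\,\E[1\wedge kD(t)]^{3/4}\leq C\beta k^{1/2}\leq C\Delta .
\]
This proves \eqref{eq:goal}.
\end{proof}

\section{Excited random walk in random environment}\label{sec:ERW}

We now return to the walk. The reflected environment $(1-\omega(-x,i))_{x,i}$ also satisfies Assumption A. Its branching process is $\tilde V_k=\tilde F_{-k}(\tilde V_{k-1})$, where $\tilde F_x(w)$ counts the failures at $x$ before the $w$-th success. Reflection exchanges $L$ and $R$ and replaces $\xi$ by $-\xi$.

For elliptic environments, the next lemma follows from the work of Kosygina and Zerner \cite{KZ} and of Amir, Berger and Orenshtein \cite{ABO}. We include a proof because strengths 0 and 1 are allowed here. Its last step is the subduality argument of \cite{ABO}.

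\begin{lemma}\label{lem:walk}
Let Assumption A hold. If $V$ survives, then $S_n\to+\infty$ a.s. If $\tilde V$ survives, then $S_n\to-\infty$ a.s. If both die out, the walk is recurrent.
\end{lemma}

\begin{proof}
By A.1, every site a.s.\ has infinitely many successes and infinitely many failures. So a.s.\ the walk tends to $+\infty$, or tends to $-\infty$, or visits every site infinitely often. Let $h(v)$ and $\tilde h(v)$ be the probabilities that $V$ and $\tilde V$, started at $v$, are never absorbed. The function $h$ is nondecreasing, and by martingale convergence $h(V_k)\to1$ a.s.\ on non-absorption. Thus either $h\equiv0$ or $h(v)\to1$ as $v\to\infty$. The same holds for $\tilde h$.

Suppose that $S_n\to+\infty$, and let $d_x\geq1$ be the total number of jumps from $x\geq0$ to $x+1$. At $x\geq1$ the walk uses $d_x$ successes and $d_{x-1}-1$ failures, so $d_x\leq F_x(d_{x-1})$. Hence $V$ started at $d_0$ is never absorbed. Therefore $h\equiv0$ implies $\PP[S_n\to+\infty]=0$. Likewise $\tilde h\equiv0$ implies $\PP[S_n\to-\infty]=0$. This proves the last assertion.

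Suppose next that the walk makes a $v$-th jump from 1 to 0, and let $d_x$ now count the jumps from $x\geq0$ to $x+1$ up to that time. The last departure from each visited site $x\geq1$ was to the left. So $d_0=v$ and $d_x=F_x(d_{x-1})$, and $V$ started at $v$ is absorbed. The probability of visiting every site infinitely often is thus at most $1-h(v)$ for every $v$. It vanishes if $V$ survives.

By symmetry, it remains to show that $V$ and $\tilde V$ cannot both survive. The maps $F_x$ and $\tilde F_x$ are nondecreasing, and $\tilde F_x(F_x(v))\leq v$. Hence $F_n\circ\dots\circ F_1(v)\geq w$ implies $\tilde F_1\circ\dots\circ\tilde F_n(w)\leq v$. Taking probabilities, using A.2 and letting $n\to\infty$, we get $h(v)\leq1-\tilde h(w)$ for all $v,w\geq1$. So $h$ and $\tilde h$ cannot both tend to 1.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:monotone}, \ref{th:signs} and \ref{th:delta}]
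If the stacks are rightward, the reflected environment has $D\leq0$. Then $\tilde V$ dies out by Theorem \ref{th:V}(i). Theorem \ref{th:delta} now follows from Lemma \ref{lem:walk} and Theorem \ref{th:V}(i) and (ii). Nonincreasing stacks are rightward, so Theorem \ref{th:monotone} follows in the same way from Theorem \ref{th:V}(iv).

Reflection changes the signs of $r$ and $\lambda$ and leaves $\Lambda$ unchanged. By Theorem \ref{th:V}(iii), $V$ survives if and only if $I_+<\infty$, and $\tilde V$ survives if and only if $I_-<\infty$. With Lemma \ref{lem:walk} this proves Theorem \ref{th:signs}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:one}]
Every stack satisfies $f(v)\leq M+v/\rho$, with equality if all cookies have strength 1. With $\eta:=\log(\rho M)$ we thus have
\[
 D_+(t)\leq\log(1+e^{\eta-t})\leq(\eta-t)_++\one_{\{\eta>t/2\}}+e^{-t/2},
\]
and $D(t)\geq(\eta-t)_+$ in the case of strength 1. Let $c_*$ and $c^*$ be the lower and upper limits of $t^2\PP[\log M>t]$. Since $\PP[|\xi|>\eps t]=o(t^{-2})$ for every $\eps>0$, they are also the lower and upper limits of $t^2\PP[\eta>t]$. Now
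\[
 \E\Big[\log\Big(1+\Big(\frac{(\eta-t)_+}t\wedge A\Big)\Big)\Big]=\int_t^{(1+A)t}\PP[\eta>s]\,\frac{ds}s .
\]
Hence $\delta^*\leq c^*/\sigma^2$ in general, and $\delta_*\geq c_*/\sigma^2$ for strength 1. The first bound holds for the reflected environment too, so (i) follows from Theorem \ref{th:V}(i) and Lemma \ref{lem:walk}. Part (ii) follows from Theorem \ref{th:delta}(ii).
\end{proof}

\begin{example}\label{ex:identical}
Let Assumption A hold, and let all cookies at 0 have the same random strength $q$. Suppose that $p$ and $q$ are bounded away from 0 and 1, and that $M$ is independent of $(p,q)$. Put $\zeta:=\log(q/(1-q))$, $\eta:=\log_+M$ and $Q(t):=\PP[\eta>t]$. For $t\geq0$,
\[
 r(t)=\zeta\one_{\{t<\eta\}}+\xi\one_{\{t\geq\eta\}}+O\big(e^{-t}+e^{-|t-\eta|}\big).
\]
So $\Lambda$ is bounded, and Theorem \ref{th:signs} decides every law of $M$. The function $\iota(t):=e^{-t}+\E[e^{-|t-\eta|}]$ is integrable, and
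\[
 \Phi_t(z)=Q(t)\E[\zeta]-\sigma^2z/2+O\big(z^2+|z|Q(t)+\iota(t)\big).
\]
It follows that $\lambda=2\sigma^{-2}\E[\zeta]\,Q+O(Q^2+\iota)$. If $Q$ is square integrable, then $S_n\to\pm\infty$ a.s.\ if and only if
\[
 \int_0^\infty\exp\Big(\mp\frac{2\E[\zeta]}{\sigma^2}\,\E[t\wedge\log_+M]\Big)dt<\infty .
\]
In particular, let $Q(t)=c/t+O(t^{-2})$ and $\delta:=2c\,\E[\zeta]/\sigma^2$. The walk tends to $+\infty$ if $\delta>1$, tends to $-\infty$ if $\delta<-1$, and is recurrent if $-1\leq\delta\leq1$.
\end{example}

\begin{example}\label{ex:between}
Let Assumption A hold with $\xi$ bounded, and let $0<\alpha<1$ and $\eta:=\log_+M$. Give all cookies at 0 the strength $q$ defined by $q/(1-q)=\rho^{-1}\exp(\eta^\alpha)$. Suppose that $\PP[\eta>t]\sim ct^{-1-\alpha}$. Then $0\leq D(t)\leq\eta^\alpha\wedge Ce^{\eta-t}$. Moreover $D(t)=\eta^\alpha$ when $t\leq\log((1-q)M)$, and this bound equals $\eta-\eta^\alpha+O(1)$ for $M\geq1$. Consequently
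\[
 \E[D(t)]\sim\E[\eta^\alpha;\eta>t]\sim c(1+\alpha)/t ,
\]
while $\E[\eta^\alpha;\eta^\alpha>\eps t]=o(1/t)$ for every $\eps>0$. Thus $\delta_*=\delta^*=2c(1+\alpha)/\sigma^2$, and the transition occurs at the tail exponent $1+\alpha$.
\end{example}

\begin{example}\label{ex:counter}
The two integral tests do not extend to all stacks. Let $p$ equal $1/5$ or $4/5$ with probability $1/2$ each, so that $\xi=\pm\log4$. Let $J\in\N_0$ be independent of $p$, with $\PP[J>j]=(j+2)^{-1/2}$ for $j\geq0$. For $0\leq j<J$ set
\[
 \omega(0,i):=\begin{cases}p+1/10&\text{if }2\cdot4^j<i\leq3\cdot4^j,\\ p-1/10&\text{if }3\cdot4^j<i\leq4^{j+1},\end{cases}
\]
and let $\omega(0,i):=p$ for all other $i$. Then $R(s)\geq ps$, with equality on all intervals $[4^j,2\cdot4^j]$. Hence $D(t)=0$ for all large $t$ in the $(\log4)$-periodic set
\[
 \mathcal G:=\Big\{t:5e^t\in\bigcup_{j\in\Z}[4^j,2\cdot4^j]\Big\}.
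\]
Let $h(t)$ be the Lebesgue measure of $\mathcal G\cap[0,t]$. The map $t\mapsto t+D(t)$ is nondecreasing and fixes all large points of $\mathcal G$, so $h(t+D(t))=h(t)$ for large $t$. Therefore $h(g(t))=h(t)\pm\log2$ with probability $1/2$ each. The function $H:=\log(1+h)$ then satisfies $\E[H(\bar g(t))]\leq H(t)-ct^{-2}$, and $V$ dies out by Lemma \ref{lem:test}(a). The stacks are rightward, so the walk is recurrent.

On the other hand, $r(t)\geq\xi-Ce^{-t}$ for all $t\geq0$. For large $j<J$ we have $r(t)\geq\xi+c$ whenever $\frac52\,4^j\leq e^t\leq\frac72\,4^j$. Since $-C\leq\Phi_t'\leq-c$, this gives $\int_{t_0}^t\lambda\geq c\sqrt t-C$, and so $I_+<\infty$.

Similarly, $D$ is bounded, and the integral of $\E[D]$ over a period starting at a large $s$ is at least $cs^{-1/2}$. Put $m(t):=2/\sigma^2$ where $D(t)=0$ a.s. The proof of \eqref{eq:m} does not use monotonicity, so $m$ is bounded below. Then \eqref{eq:pi} gives $\pi(s+C)\geq(1+cs^{-1/2})\pi(s)$, and $\int1/\pi<\infty$. Both tests would thus predict transience for this recurrent walk.
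\end{example}

\end{document}
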